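\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[linktocpage,unicode]{hyperref}

\title[Touchard-Riordan formulas and sieved Askey-Wilson polynomials]{Touchard-Riordan formulas, T-fractions of arbitrary period, \\ and sieved Askey-Wilson polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 30B70, 33D45, Secondary: 05A15, 39A13}
\keywords{Continued fractions, $q$-holonomic sequences, Askey-Wilson polynomials, theta functions}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cmo}{\genfrac{}{}{0pt}{}{}{-}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
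\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\AW}{\mathrm{AW}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
The Touchard-Riordan formula and its relatives give closed forms for the coefficients of certain
T-fractions. We prove a converse. Consider a T-fraction whose entries tend to $1$ and are rational
functions of $q^n$ on the residue classes of $n$ modulo an arbitrary period. If its coefficients are
$q$-holonomic, then it satisfies a functional equation of first order. Under a condition on degrees,
which is automatic in periods one and two, it is then a rational modification of the Stieltjes function
of a sieved Askey-Wilson measure. The same holds for J-fractions.

As consequences, the weights $[n]_q^L$ have a Touchard-Riordan formula only for $L\leq 2$, the fraction
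of period three proposed by Josuat-Verg\`es and Kim has none, and their finite version of the triple
product identity does not extend, within this class, to the truncated quintuple product.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

The formula of Touchard \cite{touchard} and Riordan \cite{riordan} counts perfect matchings by crossings.
It can be read as a statement about the T-fraction
\[
 T_\lambda(z)=\frac1{1+z}\cmo\frac{\lambda_1z}{1+z}\cmo\frac{\lambda_2z}{1+z}\cmo\dotsb=\sum_{k\geq0}\nu_kz^k .
\]
Indeed, for any $\lambda$, the $n$th coefficient of the S-fraction with the same entries is
$\sum_k\big(\binom{2n}{n-k}-\binom{2n}{n-k-1}\big)\nu_k$, see \cite{JK}. A Touchard-Riordan formula is
therefore a closed form for $\nu_k$. In the original case, $\lambda_n=1-q^n$ and
$\nu_k=(-1)^kq^{\binom{k+1}2}$. Josuat-Verg\`es and Kim \cite{JK} found that
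\begin{equation}\label{jtp}
 \nu_k=\sum_{j=-k}^ky^jq^{k(k+1)-j^2}\qquad\text{when}\qquad
 \lambda_n=\begin{cases}(1+yq^n)(1+y^{-1}q^n)&n\text{ odd},\\(1-q^n)^2&n\text{ even},\end{cases}
\end{equation}
and that the limit $k\to\infty$ gives Jacobi's triple product identity. Their proof uses a functional
equation of first order, whose existence they leave unexplained. They also ask for similar results for two
identities of Ramanujan. For one of these they propose the fraction with entries
\begin{equation}\label{xi}
 \lambda_{3n+1}=(1-q^{2n+1})^3,\quad \lambda_{3n+2}=(1-q^{2n+1})(1-q^{2n+2})^2,\quad
 \lambda_{3n+3}=(1-q^{2n+2})^2(1-q^{2n+3}),
\end{equation}
but find no formula for its coefficients. Both points lead to the same question: which continued fractions
have a Touchard-Riordan formula?

\medskip

We fix a complex number $q$ with $0<|q|<1$. (An identity in an indeterminate $q$ can be specialized to a
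generic such number.) A series $g(z)$ is \emph{$q$-holonomic} if the series $g(q^iz)$, $i\geq0$, are
linearly dependent over $\CC(z)$. This is a very wide notion of closed form: it holds whenever the
coefficients of $g$ are finite multiple sums of proper $q$-hypergeometric terms \cite{WZ}. We work with the
J-fraction
\[
 m(z)=\frac1{x-b_0}\cmo\frac{a_1}{x-b_1}\cmo\frac{a_2}{x-b_2}\cmo\dotsb,\qquad x=x(z)=z+z^{-1},\quad a_n\neq0,
\]
which is a power series in $z$. When $a_n=\lambda_n$ and $b_n=0$ we have $m(z)=zT_\lambda(z^2)$.

\begin{defn}
The fraction is \emph{quasi-rational}, of period $d$, if there are rational functions $\alpha_j(w)$ and
$\beta_j(w)$, $0\leq j<d$, with $\alpha_j(0)=1$ and $\beta_j(0)=0$, such that
\[
 a_{dn+j}=\alpha_j(q^n),\qquad b_{dn+j}=\beta_j(q^n)\qquad\text{for all large $n$.}
\]
Let $\delta$ be the largest of the numbers $\frac12\deg\alpha_j$ and $\deg\beta_j$, where $\deg$ is the
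order of growth at infinity. If $\delta>0$, let $\alpha_j^*$ and $\beta_j^*$ be the limits of
$\alpha_j/w^{2\delta}$ and $\beta_j/w^\delta$ at infinity. The fraction is \emph{tame} if $\delta\leq0$, or
if the following matrix is not nilpotent:
\[
 N_*=\begin{pmatrix}1&0\\0&q^\delta\end{pmatrix}
 \begin{pmatrix}-\beta_{d-1}^*&-\alpha_{d-1}^*\\1&0\end{pmatrix}\dotsm
 \begin{pmatrix}-\beta_0^*&-\alpha_0^*\\1&0\end{pmatrix}.
\]
\end{defn}

Every J-fraction of period one is tame. So is every T-fraction of period one or two, and every T-fraction
of any period whose $\alpha_j$ have a common degree, such as \eqref{xi}.

For $0<|p|<1$ and $|t_1|,\dots,|t_4|<1$, the Askey-Wilson weight \cite{AW} and its Stieltjes function are
\[
 W(u)=\frac{(u^2,u^{-2};p)_\infty}{\prod_{i=1}^4(t_iu,t_i/u;p)_\infty},\qquad
 m_\AW(z)=\frac1{2\pi i}\oint_{|u|=1}\frac{W(u)}{x(z)-x(u)}\frac{du}u\quad(|z|<1).
\]
Replacing $z$ with $z^\ell$ is known as \emph{sieving} \cite{AAA,GVA}. Our main result is the following.

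\begin{thm}\label{main}
For a quasi-rational fraction, the conditions {\rm(a)} and {\rm(b)} below are equivalent. If the fraction is
tame, they are also equivalent to {\rm(c)}.
\begin{itemize}
\item[(a)] The series $m(z)$ is $q$-holonomic.
\item[(b)] There are an integer $r\geq1$ and rational functions $A,A'$ with $m(q^rz)=A(z)m(z)+A'(z)$.
\item[(c)] There are an integer $\ell\geq1$, parameters $t_1,\dots,t_4$, a base $p$ some positive power of
which is a power of $q$, and rational functions $R\neq0$ and $R'$, such that
\[
 m(z)=R(x)\,m_\AW(z^\ell)+R'(x).
\]
\end{itemize}
\end{thm}

Thus the functional equations of \cite{JK} are forced: any closed form comes from one. In the tame case
there is also no source of closed forms beyond the four parameters of Askey and Wilson, sieving, and rational
modifications in the sense of \cite{zhedanov}. The example \eqref{jtp} is the case $\ell=2$, $p=q^2$,
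$t_4=0$. Arbitrarily large $\ell$ is needed, see Remark~\ref{remsieve}.

We give two applications. The first one shows that the Touchard-Riordan formula and the formula for
$q$-secant numbers (the case $y=-1$ of \eqref{jtp}) have no continuation to higher powers.

\begin{cor}\label{corA}
Let $0<q<1$, let $d$ be odd, and suppose that $\lambda_{dn+j}=\prod_{i=1}^L(1-q^{n+c_{ij}})\neq0$ with real
$c_{ij}$. If $L\geq3$, then $T_\lambda(z)$ is not $q$-holonomic. This applies to $\lambda_n=(1-q^n)^L$ and,
with $q^2$ in place of $q$, to the fraction \eqref{xi}.
\end{cor}

The second one starts from the series instead of the fraction.

\begin{cor}\label{corB}
Let $P$ be a positive power of $q$, and let $\sum_{j\geq0}c_jz^j$ be a rational function with at least four
poles counted with multiplicity, such that distinct poles are distinct modulo $P^\ZZ$. Put
\[
 H(z)=\sum_{k\geq0}z^k\sum_{j=0}^kc_jP^{\binom{k+1}2-\binom{j+1}2}.
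\]
Then no series $R_1(z)H(cz)+R_2(z)$, with $c\neq0$ and with $R_1\neq0$ and $R_2$ rational, is a tame
quasi-rational T-fraction.
\end{cor}

The sums in \eqref{jtp} have this form with $P=q^2$ and two poles. On the other hand, take $P=q^6$ and the
sums
\[
 \sum_{j=-k}^k\varepsilon_jq^{3k(k+1)-3j^2},\qquad
 \varepsilon_j=(3j+1)q^{-2j},\quad(6j+1)q^{-j},\quad\text{or}\quad(y^{3j}-y^{-3j-1})q^{-j}.
\]
These are the analogous truncations of the two series of Ramanujan and of the quintuple product series. The
first two give a pair of double poles, and the third gives four simple poles for generic $y$. So none of them
comes from a tame fraction. With Corollary~\ref{corA}, this gives a negative answer to Problem~1 of \cite{JK}
for its natural candidates.

\medskip

Earlier work on Touchard-Riordan formulas goes in the direct sense: see \cite{prodinger} for other proofs and
\cite{KS} for the Askey-Wilson moments. The closest converse results that we know of assume that the
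orthogonal polynomials are eigenfunctions of an operator in the spectral variable. Gr\"unbaum and Haine
\cite{GH} characterized the Askey-Wilson polynomials in this way for $q$-difference operators of order two,
Haine and Iliev \cite{HI} constructed examples of higher order, and the problem for differential operators is
solved in \cite{CS}. Theorem~\ref{main} assumes no eigenvalue equation, and it allows any period.

The tools are classical. We use Jost solutions as in \cite{GC,geronimo}, the ladder matrices of semiclassical
polynomials \cite{magnus,witte}, and Birkhoff's connection coefficients \cite{birkhoff}. In the first part of
this article we prove that (a) implies (b), and we turn (b) into a second rational equation compatible with
the three-term recurrence. In the second part we compare the solutions of the recurrence at $w=0$ and at
$w=\infty$. The outcome is that each pole $\zeta$ of the Jost function produces a symmetry
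$z\mapsto\zeta^2z$. A nonzero complex number modulo an infinite cyclic group has four square roots, and this is where the number
four in Theorem~\ref{main} comes from.

\part{Functional equations}

\section{Preliminaries}

From now on the fraction is quasi-rational. If $\delta>0$ is not an integer, we replace $q$ with a square root
and $w$ with $w^2$, which makes it an integer.

A \emph{spiral} is a set $z_0q^\ZZ$. We write $K$ for the field of germs of functions meromorphic at infinity,
and $\res_\zeta g$ for the residue of $g(z)\,dz/z$ at $\zeta$. A \emph{monomial} is a function $Cz^i$ with
$C\neq0$ and $i\in\ZZ$.

\begin{lem}\label{theta}
Let $0<|Q|<1$.
\begin{itemize}
\item[(i)] Let $\Theta\neq0$ be meromorphic on $\CC^*$ with $\Theta(Qz)=cz^e\Theta(z)$. Modulo $Q^\ZZ$, its
number of poles minus its number of zeros is $e$. If $\Theta$ is holomorphic and $e\geq0$, then $\Theta$ is a
monomial, so that $e=0$ and $c\in Q^\ZZ$.
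\item[(ii)] Let $g\neq0$ be meromorphic for large $|z|$, with $g(Qz)/g(z)\in K$. Then $g=\Theta g_1$, where
$\Theta$ is as in {\rm(i)}, $g_1\in K$ and $g_1(\infty)=1$. If $g$ is asymptotic to a fixed monomial along all
but finitely many sequences $z_0Q^{-n}$, with $z_0$ taken modulo $Q^\ZZ$, then $g\in K$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from the argument principle and from the Laurent expansion. For (ii), write
$g(Qz)/g(z)=cz^e\rho(z)$ with $\rho(\infty)=1$, and take $g_1(z)=\prod_{n\geq1}\rho(Q^{-n}z)$. Under the last
hypothesis, the functional equation of $\Theta$ forces it to equal the monomial.
\end{proof}

The recurrence of the fraction is
\begin{equation}\label{rec}
 y_{n+1}=(x-b_n)y_n-a_ny_{n-1}\qquad(n\geq0),
\end{equation}
where we set $a_0=1$. Its transfer matrix over one period is
\[
 M(w,x)=M_{d-1}\dotsm M_0,\qquad M_j=\begin{pmatrix}x-\beta_j(w)&-\alpha_j(w)\\1&0\end{pmatrix}.
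\]
Put $\alpha=\det M=\prod_j\alpha_j$ and $\Pi(w)=\prod_{n\geq0}\alpha(q^nw)$. Let $\Sigma$ be the finite union
of the spirals through the zeros and poles of the $\alpha_j$ and the poles of the $\beta_j$. If $t$ is a
monomial in $w$, a \emph{solution of type $t$} is a column vector $Y(w)$ with $t\,Y(qw)=M(w,x)Y(w)$. For
solutions $Y,Y'$ of types $t,t'$, the function $\langle Y,Y'\rangle=\Pi(w)\det(Y,Y')$ satisfies
\[
 tt'\,\langle Y,Y'\rangle(qw)=\langle Y,Y'\rangle(w).
\]
Finally, let $\cR=\{\zeta:\zeta^{2d}\in q^\ZZ\}$, and define $k(\zeta)$ by $\zeta^{2d}=q^{-k(\zeta)}$.

\begin{lem}[The Jost solution]\label{jost}
There are a solution $y_n(z)$ of \eqref{rec}, meromorphic in $z\in\CC$, and a solution $\Phi(w,z)$ of type
$z^d$, meromorphic on $\CC\times\CC^*$, with the following properties.
\begin{itemize}
\item[(i)] We have $y_n(z)\sim z^n$ as $n\to\infty$, and $(y_{dn},y_{dn-1})=z^{dn}\Phi(q^n,z)$ for large $n$.
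\item[(ii)] The function $z^{-n}y_n$ is holomorphic and nonzero at $z=0$. For $w\notin\Sigma$, the vector
$z\Pi(w)\Phi(w,z)$ is holomorphic at $z=0$, with value $(0,1)$.
\item[(iii)] The poles of $\Phi$ lie on the lines $w\in\Sigma$, and on the lines $z=\zeta$ with $\zeta\in\cR$,
$|\zeta|>1$. The latter are at most simple, and there are constants $\kappa_\zeta$ such that
\[
 \res_\zeta y_n=\kappa_\zeta\,y_n(1/\zeta),\qquad
 \res_\zeta\Phi=\kappa_\zeta w^{k(\zeta)}\Phi(w,1/\zeta).
\]
\item[(iv)] Fix $\epsilon>0$. On the set where $|z|\geq1$ and $|z/\zeta-1|\geq\epsilon$ for all
$\zeta\in\cR$, the vector $\Phi$ is bounded for small $w$, and each $y_n$ grows at most polynomially.
\end{itemize}
\end{lem}

\begin{proof}
Say that $\gamma$ has level $k$ if $\gamma^d=q^k$. For large $n$ we can write
$a_n=1+\sum a^{(\gamma)}\gamma^n$ and $b_n=\sum b^{(\gamma)}\gamma^n$, summing over all $\gamma$ of positive
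level, with coefficients that grow at most exponentially in the level. We look for
$y_n=z^n\sum c_\gamma(z)\gamma^n$, where $c_1=1$ and the other terms have positive level. Then \eqref{rec}
becomes
\[
 (1-\gamma)(1-\gamma z^2)\,c_\gamma=-\sum_{\gamma'}\big(\gamma z\,b^{(\gamma')}+\gamma'a^{(\gamma')}\big)c_{\gamma/\gamma'} .
\]
Away from small neighborhoods of $\cR$, both $1/(1-\gamma z^2)$ and $\gamma z/(1-\gamma z^2)$ are bounded
uniformly in $\gamma$ and $z$. So $|c_\gamma|\leq C^k$ there, where $k$ is the level, and
$(qz^{2d};q)_kc_\gamma$ is a polynomial. By the maximum principle the series
\[
 \Phi(w,z)=\sum_\gamma c_\gamma(z)\,\big(1,(\gamma z)^{-1}\big)\,w^{\mathrm{level}(\gamma)}
\]
converges for small $w$, with at most simple poles in $z$. We extend $\Phi$ to all $w$, and $y_n$ to all
$n\geq-1$, by the recurrence. This gives (i) and (iv). At $z=0$ the recurrence gives
$z^{-n}y_n=1/\prod_{i>n}a_i$, whence (ii). The function $c_\gamma$ has a pole at $\zeta$ only if the level of
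$\gamma$ is at least $k(\zeta)$. Hence $\res_\zeta y_n$ is a solution of \eqref{rec} of size
$O(|\zeta|^{-n})$, so it is a multiple of $y_n(1/\zeta)$. This gives (iii).
\end{proof}

The \emph{Jost function} is $f=y_{-1}$. By (ii) and \eqref{rec} we have $m=y_0/f$, so $m$ is meromorphic on
$\CC$. Computing Wronskians at $w=0$, that is at $n=\infty$, we get
$\langle\Phi(w,z),\Phi(w,1/z)\rangle=z-1/z$ and
\begin{equation}\label{omega}
 \omega(z):=m(z)-m(1/z)=\frac{C\,(z-1/z)}{f(z)f(1/z)},\qquad C\neq0 .
\end{equation}
Since $f(1/z)\in K$, this shows that $f$ is rational if $m$ is. By (iv), $z(qz^{2d};q)_\infty f(z)$ is entire
of order zero, so Hadamard's theorem gives a product over the zeros and poles of $f$:
\begin{equation}\label{hadamard}
 f(z)=C'z^{-1}\prod_i(1-z/z_i)^{\pm1}.
\end{equation}

\begin{lem}\label{pearson}
If $A(z)=\omega(Qz)/\omega(z)$ is rational, then so is $A'(z)=m(Qz)-A(z)m(z)$. Moreover $m(1/z)$ satisfies the
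same equation as $m(z)$.
\end{lem}

\begin{proof}
We have $A'(z)=m(1/Qz)-A(z)m(1/z)$, so $A'$ is meromorphic on the Riemann sphere.
\end{proof}

\section{From a closed form to an equation of first order}

It is clear that (b) implies (a). The converse follows from \eqref{omega}, Lemma~\ref{pearson} and the next
proposition, whose proof is an argument of Poincar\'e-Perron type.

\begin{prop}\label{first}
If $m$ is $q$-holonomic, then $f(Qz)/f(z)$ is rational for some $Q=q^r$, $r\geq1$.
\end{prop}

\begin{proof}
Put $g=1/f$. The functions $m(1/z)$ and $\omega(z)$ are $q$-holonomic too, so by \eqref{omega} there is an
equation
\begin{equation}\label{lin}
 \sum_{i=0}^IA_i(z)\,g(q^{-i}z)=0,\qquad A_i\in K,\quad A_I\neq0.
\end{equation}
A pole of $g$ at a large point $z$ forces a pole of at least the same order at one of $qz,\dots,q^Iz$. So the
zeros of $f$, like its poles, have bounded order and lie on finitely many spirals. By \eqref{hadamard}, it
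suffices to show that near infinity the divisor of $g$ is invariant under a power of $q$.

Choose an annulus $|q|R\leq|z|\leq R$ whose boundary avoids these spirals. Remove a small open disc around
each of their points, and call the remaining compact set $\Omega$. Let $N(n)$ be the number of zeros minus the
number of poles of $g$ in $|z|<R|q|^{-n}$. The differences $N(n+1)-N(n)$ are bounded, and \eqref{hadamard}
gives
\begin{equation}\label{harnack}
 |g(q^{-n}z')/g(q^{-n}z)|\asymp|z'/z|^{N(n)}
\end{equation}
for $z,z'$ in any compact subset of $\CC^*$ avoiding the spirals. Evaluate \eqref{lin} at $q^{-n}z$. Its $i$th
term has size $|q|^{-n\deg A_i-iN(n)}|g(q^{-n}z)|$, and two terms must be comparable. Hence $N(n)=sn+O(1)$,
where $s$ belongs to a finite set of rational numbers. As the differences of $N$ are bounded, $s$ is the same
for all large $n$. Replacing $q$ with a power, we may assume that $s$ is an integer. Multiplying $g$ by
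$(z/z_0;q)_\infty^{-s}$, with $z_0$ on one of the spirals, we may then assume that $s=0$. These changes affect
neither the existence of an equation \eqref{lin} nor the conclusion.

Let $h_n(z)=g(q^{-n}z)$, an element of the Banach space $C(\Omega)$. By \eqref{harnack} we now have
$|h_n(z)|\asymp\|h_n\|\asymp\|h_{n+1}\|$ on $\Omega$. Divide \eqref{lin} by a power of $z$ so that the
$A_i(\infty)$ are finite and not all zero. Then
\[
 \sum_iA_i(\infty)h_{n+i}=O\big(|q|^n\|h_n\|\big).
\]
So the series $\sum h_nt^n$ has a radius of convergence $\varrho\in(0,\infty)$, and its product with some
nonzero polynomial has radius at least $\varrho/|q|$. It is therefore meromorphic in a larger disc, with poles
on $|t|=\varrho$. It follows that
\[
 h_n=\varrho^{-n}n^j\Big(\sum_{i=1}^J\xi_i^n\eta_i+o(1)\Big)
\]
with $J\geq1$, distinct $\xi_i$ of modulus one, and nonzero $\eta_i\in C(\Omega)$. By the Vandermonde
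determinant, the norm of the sum is bounded below for one of any $J$ consecutive values of $n$. Thus
$|h_n(z)|\asymp\varrho^{-n}n^j$ on $\Omega$.

Let $\Gamma$ be the closure of the powers of $(\xi_1,\dots,\xi_J)$ in the torus. It is a compact group, and
each of its points $\xi'$ is a limit of powers with $n\to\infty$. So $\sum\xi'_i\eta_i$ has no zero on $\Omega$,
and its winding numbers around the removed discs are locally constant in $\xi'$. The identity component of
$\Gamma$ has finite index $r$. Hence, for large $n$, the winding numbers of $h_n$ only depend on $n$ modulo $r$.
These winding numbers are the multiplicities in the divisor of $g$.
\end{proof}

\section{A second equation}

Assume (a), and let $Q=q^r$ be as in Proposition~\ref{first}. Any power of $Q$ works as well, so when
$\delta>0$ we can assume that $\delta$ divides $r$. Let $A$ and $A'$ be as in Lemma~\ref{pearson}.

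\begin{prop}\label{lax}
Suppose that $f$ is not rational. There is a matrix $B(w,z)$, rational in both variables, with $\det B=A(z)$,
such that
\begin{equation}\label{BPhi}
 B\,\Phi(w,z)=\frac{f(z)}{f(Qz)}\,w^{rd}\,\Phi(w,Qz),\qquad
 B\,\Phi(w,1/z)=\frac{f(1/z)}{f(1/Qz)}\,w^{-rd}\,\Phi(w,1/Qz).
\end{equation}
It maps solutions of any type $t$ at $x(z)$ to solutions of type $t$ at $x(Qz)$.
\end{prop}

\begin{proof}
The relations \eqref{BPhi} define a matrix $B$, meromorphic on $(\CC^*)^2$, which satisfies
$B(qw,z)M(w,x(z))=M(w,x(Qz))B(w,z)$. The point is to show that it is rational.

Let $L_n(x)$ be the matrix taking $(y_{dn},y_{dn-1})$ to $(y_{dn+d},y_{dn+d-1})$, so that $L_n=M(q^n,x)$ for
large $n$. Define rational matrices in $z$ by
\begin{equation}\label{Bn}
 B_0=\begin{pmatrix}A&A'\\0&1\end{pmatrix},\qquad B_{n+1}=L_n(x(Qz))\,B_n\,L_n(x(z))^{-1}.
\end{equation}
Let $Y_n(z)=(y_{dn},y_{dn-1})/f$, so that $Y_0=(m,1)$. By Lemma~\ref{pearson}, $B_n$ sends $Y_n(z)$ to
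$Y_n(Qz)$ and $Y_n(1/z)$ to $Y_n(1/Qz)$. Hence $B_n=B(q^n,z)$ for large $n$, and $\det B_n=A$.

\emph{The degree of $B_n$ is bounded.} Its poles in $\CC^*$ are bounded by those of $B_0$. Let $P_n(x)$ be the
polynomial solution with $P_0=(1,0)$. Then $B_nP_n(x(z))=A(z)P_n(x(Qz))$. The matrix $(P_n,Y_n)$ has constant
determinant, and its columns are $O(z^{-dn})$ and $O(z^{dn})$ at $z=0$. So $B_n=O(1+|A|)$ at $0$. The same holds
at infinity, using $Y_n(1/z)$. Thus all $B_n$ lie in a finite-dimensional space $\cV$ of rational matrices.

\emph{Any sequence $B'_n\in\cV$ satisfying the recursion in \eqref{Bn} for large $n$ is a scalar multiple of
$B_n$, by a function of $z$.} Indeed, $E_n=\adj(B_n)B'_n$ satisfies $E_{n+1}=L_nE_nL_n^{-1}$ and lies in a
finite-dimensional space. For generic $z$ on the unit circle, the matrix with columns $Y_n(z),Y_n(1/z)$ and its
inverse are bounded in $n$, so $E_n(z)$ is bounded. By interpolation, $E_n(z)$ is bounded for every generic
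$z$. For $|z|<1$, the solution $E_nY_n$ then tends to zero, so it is proportional to $Y_n$. If $E_n$ were not
scalar, $y_{dn}/y_{dn-1}$ would be algebraic over $\CC(z)$. Being meromorphic on $\CC$, it would be rational,
and so would $m$ and $f$.

\emph{Rationality in $w$.} Let $\cV_i(w)$ be the set of $X\in\cV$ which stay in $\cV$ during $i$ steps of the
recursion, performed with $M(w,x),M(qw,x),\dots$ in place of $L_n,L_{n+1},\dots$. It is the kernel of a matrix
with entries in $\CC(w)$. Choose $i$ such that $\cV_i=\cV_{i+1}$ over $\CC(w)$. For large $n$, the substitution
$w=q^n$ preserves these two kernels, so one step maps $\cV_i(q^n)$ into $\cV_i(q^{n+1})$. Hence every element of
$\cV_i(q^n)$ starts an infinite sequence in $\cV$. Since $B_n\in\cV_i(q^n)$, there is a nonzero rational matrix
$B^*(w,z)$ with values in $\cV_i$, and $B^*(q^n,z)$ is a scalar multiple of $B_n$ for all large $n$. So the
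entries satisfy $B_{jk}^2=A\,(B^*_{jk})^2/\det B^*$ at $w=q^n$. As $w^{rd}B$ is holomorphic at $w=0$, this holds
identically, and so does $\det B=A$. Finally, a meromorphic function on $(\CC^*)^2$ whose square is rational is
itself rational.
\end{proof}

\part{The classification}

\section{Preliminaries, and proof of Theorem~\ref{main}}\label{secF}

We keep assuming (a). By Lemma~\ref{theta} we can write
\[
 S(z):=\frac{f(z)}{f(1/z)}=F(z)S_1(z),\qquad F(Qz)=cz^eF(z),\quad S_1\in K,\quad S_1(\infty)=1 .
\]
Near infinity, $F$ and $f$ have the same divisor. As $f$ grows at most polynomially away from $\cR$, we have
$e\geq0$. Let $\cZ\subset\cR$ be the set of poles of $F$, all of which are simple, and put
$g_\zeta=\res_\zeta F$. By Lemma~\ref{jost}(iii),
\begin{equation}\label{kappa}
 \kappa_\zeta=S_1(\zeta)\,g_\zeta\qquad\text{for large }\zeta\in\cR .
\end{equation}
If $\cZ$ is empty, then $F$ is a monomial and $f$ is rational. The heart of this article is the following
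statement, proved in Sections~\ref{secbounded} and~\ref{secunbounded}.

\begin{prop}\label{key}
Suppose that the fraction is tame and that $f$ is not rational. Then $F(\zeta^2z)/F(z)$ is a monomial for every
large $\zeta\in\cZ$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to compare (c) with the other conditions. From
$\frac1{x(z)-x(u)}=\frac z{1-z^2}\sum_{k\in\ZZ}z^{|k|}u^k$ we see that $m_\AW$ is meromorphic on $\CC$, with
\begin{equation}\label{omegaAW}
 \omega_\AW(z):=m_\AW(z)-m_\AW(1/z)=2(z-1/z)\frac{(pz^2,pz^{-2};p)_\infty}{\prod_i(t_iz,t_i/z;p)_\infty}.
\end{equation}
Under (c) we have $\omega(z)=R(x)\omega_\AW(z^\ell)$. So $\omega(Qz)/\omega(z)$ is rational as soon as $Q^\ell$
is a power of $p$, and Lemma~\ref{pearson} gives (b).

Now assume (a) and tameness. If $f$ is rational, put $G=q^\ZZ$. Otherwise let $G$ be the group generated by the
$\zeta^2$ for large $\zeta\in\cZ$. It contains $Q^2$, and hence all $\zeta^2$ with $\zeta\in\cZ$. In both cases
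$G$ preserves the divisor of $F$, and it is an infinite subgroup of $\{h:h^d\in q^\ZZ\}$. So $G$ is generated by
the $\ell$th roots of unity, for some $\ell$, and by one element $\eta$ with $|\eta|<1$. Put $p=\eta^\ell$.

The divisor of $F$ is the pull-back under $z\mapsto z^\ell$ of a $p$-periodic divisor. Its poles are simple and
satisfy $z^{2\ell}\in p^\ZZ$, which leaves four positions for $z^\ell$ modulo $p^\ZZ$. Hence
$F(z)(z^{2\ell},pz^{-2\ell};p)_\infty$ is holomorphic on $\CC^*$. Since $e\geq0$, it has at most four zeros in
the variable $z^\ell$ modulo $p^\ZZ$. Write them $1/t_i$ with $|t_i|<1$, and set the unused $t_i$ to zero. By
\eqref{hadamard},
\[
 f(z)=(\text{a rational function})\times\frac{\prod_{i=1}^4(t_iz^\ell;p)_\infty}{(pz^{2\ell};p)_\infty}.
\]
Comparing \eqref{omega} and \eqref{omegaAW} gives $\omega(z)=R(x)\omega_\AW(z^\ell)$ with $R$ rational. Then
$m(z)-R(x)m_\AW(z^\ell)$ is meromorphic on $\CC$ and invariant under $z\mapsto1/z$. So it is a rational function
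of $x$.
\end{proof}

\section{Proof of Proposition~\ref{key}: bounded entries}\label{secbounded}

In this section $\delta\leq0$, so that $M_\infty(x)=M(\infty,x)$ is defined. We call a line $w=\mathrm{const}$
\emph{horizontal}, and a line $z=\mathrm{const}$ \emph{vertical}.

\begin{lem}\label{psib}
There is a solution $\Psi(w,z)$ of type $z^d$, meromorphic on $(\CC^*)^2$ with only horizontal and vertical
poles, with the following properties.
\begin{itemize}
\item[(i)] For $w\notin\Sigma$ it is holomorphic on a fixed neighborhood of $z=\infty$, and $\Psi(w,\infty)=(1,0)$.
\item[(ii)] We have $B\Psi(w,z)=\rho(z)w^{rd}\Psi(w,Qz)$ for some function $\rho$.
\item[(iii)] The Wronskian $\langle\Psi(w,z),\Psi(w,1/z)\rangle$ is a function of $w$ times a function of $z$.
\end{itemize}
\end{lem}

\begin{proof}
The matrix $z^{-d}M(w,x)$ is holomorphic at $z=\infty$, with value $\diag(1,0)$. So for large $z$, $M_\infty$ has
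a simple eigenvalue $t(z)\sim z^d$, with an eigenvector $\Psi_0(z)$ of first coordinate $1$. Expand
$M=\sum M^{(i)}w^{-i}$. The series $\Psi=\sum\Psi_kw^{-k}$ is a solution of type $t(z)$ if
\begin{equation}\label{recPsi}
 (tq^{-k}-M_\infty)\Psi_k=\sum_{i\geq1}M^{(i)}\Psi_{k-i},
\end{equation}
and this determines the $\Psi_k$. Now $B\Psi$ is a nonzero Laurent series in $1/w$, and a solution of type $t(z)$
at $x(Qz)$. Its leading term shows that $q^it(z)$ is an eigenvalue of $M_\infty(x(Qz))$ for some integer $i$. One
value of $i$ occurs for uncountably many $z$, hence for all large $z$, and comparing sizes gives
$q^it(z)=t(Qz)$. It follows that $t(z)=z^d$. The trace $z^d+\alpha(\infty)z^{-d}$ of $M_\infty$ is a function of
$x$, so $\alpha(\infty)=1$ and the other eigenvalue is $z^{-d}$.

Consequently the $\Psi_k$ are rational in $z$. On a compact set of values of $z$, the matrix on the left of
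\eqref{recPsi} has a uniformly bounded inverse for all but finitely many $k$. So $\Psi$ converges for large $w$,
is meromorphic in $z$, and extends to all $w$ by the recurrence. Dividing \eqref{recPsi} by $z^d$ gives (i). For
generic $z$, the Laurent series solutions of type $z^d$ at $x(Qz)$ are the multiples of $w^{rd}\Psi(w,Qz)$, which
gives (ii). Finally
$\det(\Psi(w,z),\Psi(w,1/z))=\det(\Psi_0(z),\Psi_0(1/z))\prod_{n\geq1}\alpha(q^{-n}w)$.
\end{proof}

\begin{lem}\label{lemv}
There is a meromorphic function $v(w,z)$ on $(\CC^*)^2$, with only horizontal and vertical poles, such that
\begin{gather}
 v(qw,z)=z^{-2d}v(w,z),\qquad v(w,Qz)=cz^ew^{-2rd}v(w,z),\label{vper}\\
 v(w,z)v(w,1/z)=F(z)F(1/z)-\Delta(w)J(z)\label{vv}
\end{gather}
for some functions $\Delta$ and $J$. Its vertical poles are the lines $z=\zeta$ with $\zeta\in\cZ$. They are
simple, with residue $g_\zeta w^{k(\zeta)}$.
\end{lem}

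\begin{proof}
Write $\Psi(w,z)=C_+\Phi(w,z)+C_-\Phi(w,1/z)$. The coefficients are Wronskians divided by $z-1/z$, so they have
only horizontal and vertical poles. They satisfy $C_+(qw)=C_+(w)$ and $C_-(qw)=z^{-2d}C_-(w)$. Applying $B$ gives
\[
 \rho\,C_+(w,Qz)=\frac{f(z)}{f(Qz)}C_+(w,z),\qquad
 \rho\,C_-(w,Qz)=\frac{f(1/z)}{f(1/Qz)}w^{-2rd}C_-(w,z).
\]
By Lemmas~\ref{jost}(ii) and~\ref{psib}(i), $C_+\to1$ as $z\to\infty$. The quotient $C_+(w,z)/C_+(w',z)$ is thus
$Q$-periodic and tends to $1$, so $C_+$ does not depend on $w$.

Put $v=-(C_-/C_+)(F/S)$. Then \eqref{vper} is clear. We have $S(z)S(1/z)=1$ and
\[
 \langle\Psi(w,z),\Psi(w,1/z)\rangle=\big(C_+(z)C_+(1/z)-C_-(w,z)C_-(w,1/z)\big)(z-1/z),
\]
so \eqref{vv} follows from Lemma~\ref{psib}(iii). For large $z$, the vector
$\Psi/C_+=\Phi(w,z)+(C_-/C_+)\Phi(w,1/z)$ has no vertical pole. By Lemma~\ref{jost}(iii) and \eqref{kappa}, this
gives the last statement for large $z$, and \eqref{vper} extends it to all $z$.
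\end{proof}

For the Askey-Wilson polynomials, \eqref{vv} is a known identity between elliptic functions with four coupling
constants, see for instance \cite{chalykh}. We now show that it forces the required symmetry.

\begin{proof}[Proof of Proposition~\ref{key} when $\delta\leq0$]
As $\cZ$ is not empty, $v\neq0$. By \eqref{vper} and Lemma~\ref{theta}(i), $v$ has a horizontal pole. Let $w=w_0$
be any such pole, of order $s$. The vertical residues of $v$ are holomorphic in $w$. So in the Laurent expansion
of $v$ at $w_0$, the coefficients of the negative powers are holomorphic in $z\in\CC^*$. Applying
Lemma~\ref{theta}(i) to the leading one, we get $e=0$ and
\[
 v=Cz^i(w-w_0)^{-s}\big(1+(w-w_0)\varphi(z)+\dotsb\big),\qquad \varphi(Qz)=\varphi(z)-2rd/w_0 .
\]
No function holomorphic on $\CC^*$ satisfies the last equation. Hence $s=1$, and
$\res_\zeta\varphi=C^{-1}g_\zeta w_0^{k(\zeta)}\zeta^{-i}$ for all $\zeta\in\cR$.

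Expand \eqref{vv} at $w_0$. The coefficient of $(w-w_0)^{-2}$ shows that $J$ is constant. The coefficient of
$(w-w_0)^{-1}$ then shows that $\varphi(z)+\varphi(1/z)$ is constant, so that
$\res_\zeta\varphi=\res_{1/\zeta}\varphi$. Fix $\zeta\in\cZ$, and write $h=\zeta^2$ and $k=k(\zeta)$. We obtain
$g_{1/\zeta}\neq0$ and
\[
 h^i=\epsilon\,w_0^{2k},\qquad\text{where }\epsilon=g_\zeta/g_{1/\zeta}.
\]
The number $\epsilon$ does not depend on $w_0$. Therefore $v(w,hz)-\epsilon w^{2k}v(w,z)$ has no horizontal pole.
Both terms are multiplied by $(hz)^{-2d}$ under $w\mapsto qw$, so Lemma~\ref{theta}(i) gives
\[
 v(w,hz)=\epsilon w^{2k}v(w,z).
\]
Taking vertical residues, we see that $F(hz)-\epsilon F(z)$ is holomorphic on $\CC^*$. Also, by \eqref{vv},
$F(z)F(1/z)$ is invariant under $z\mapsto hz$.

Suppose that $F(hz)-\epsilon F(z)$ is not zero. Then it is a monomial, of degree $j$ say, and
$\widehat F=z^{-j}F$ is $Q$-periodic. We have
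\[
 \widehat F(hz)=\epsilon'\widehat F(z)+C',\qquad C'\neq0,\qquad
 \epsilon'=\res_\zeta\widehat F\big/\res_{1/\zeta}\widehat F .
\]
Some power of $h$ lies in $Q^\ZZ$, so $\epsilon'\neq1$. Thus $\widehat F=F_0+C_0$, where $F_0(hz)=\epsilon'F_0(z)$
and $C_0$ is a nonzero constant. The invariance of $\widehat F(z)\widehat F(1/z)$ implies that of
$F_0(z)+F_0(1/z)$. Its two terms are eigenfunctions of $z\mapsto hz$ with eigenvalues different from $1$, so it
vanishes. But then $\res_\zeta F_0=\res_{1/\zeta}F_0$, that is, $\epsilon'=1$. This contradiction proves that
$F(hz)=\epsilon F(z)$.
\end{proof}

\section{Proof of Proposition~\ref{key}: unbounded entries}\label{secunbounded}

In this section $\delta$ is a positive integer and $N_*$ is not nilpotent. We first replace $M$ with its leading
terms, and obtain theta functions of the single variable $u=zw^\delta$. Then we use $B$ to show that this
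approximation is exact.

\subsection{The leading terms}

Let $\Lambda(w)=\diag(1,w^\delta)$. We have
\[
 \Lambda(qw)M(w,x)\Lambda(w)^{-1}=w^{\delta d}N(1/w,x/w^\delta),
\]
where $N(s,X)$ is holomorphic at $s=0$ and polynomial in $X$. Put $N_0(X)=N(0,X)$. Then $N_0(0)=N_*$, and
$\det N_0(X)=\det N_*$. Let $\sigma\neq0$ be an eigenvalue of $N_*$ of largest modulus. We consider the solutions
of type $\sigma w^{\delta d}$ which are Laurent series in $1/w$. For generic $x$ they form a space whose dimension
we denote by $\iota$.

\begin{lem}\label{psiu}
We have $\iota\in\{1,2\}$. The space has a basis $\Psi_i$, $1\leq i\leq\iota$, with
$\Lambda\Psi_i=w^{j_i}\widetilde\Psi_i(1/w,x/w^\delta)$, where $\widetilde\Psi_i(s,X)$ is holomorphic for small $s$
and all $X$. Here $j_1=0$, and the $\widetilde\Psi_i(0,0)$ are independent eigenvectors of $N_*$ with eigenvalues
$\sigma q^{j_i}$.
\end{lem}

\begin{proof}
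Write $\Lambda\Psi=w^j\sum_{k\geq0}Y_kw^{-k}$ with $Y_0\neq0$. Then $N_*Y_0=\sigma q^jY_0$, and the recurrence
expresses $(\sigma q^{j-k}-N_*)Y_k$ in terms of the previous coefficients. For $j=0$ these matrices are invertible
when $k\geq1$, so there is a solution for each eigenvector. A solution with $j\neq0$ requires the other eigenvalue
to be $\sigma q^j$, with $j>0$, and then the only singular step is $k=j$. If this step is solvable for generic $x$,
we take $Y_j$ in a fixed complement of the kernel. In all cases $Y_k$ is a polynomial in $x$ of degree at most
$k/\delta$. The inverses being bounded, its coefficients are $O(C^k)$. So $\widetilde\Psi$ is holomorphic near
$(0,0)$, and the equation $\sigma q^j\widetilde\Psi(s/q,X/q^\delta)=N(s,X)\widetilde\Psi(s,X)$ extends it to all
$X$.
\end{proof}

Put $\Phi^\flat=zw^{-\delta}\Lambda\Pi\Phi$. It satisfies
$\Phi^\flat(w)=u^d\adj N(1/w,x/w^\delta)\,\Phi^\flat(qw)$. By the \emph{scaling limit} we mean that $z\to0$, with
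$u=zw^\delta$ in a compact subset of $\CC^*$, and with the class of $w$ in a compact subset of
$(\CC^*\setminus\Sigma)/q^\ZZ$.

\begin{lem}\label{scaling}
In the scaling limit, $\Phi^\flat-\Phi^0(u)\to0$. The vector $\Phi^0$ is entire, $\Phi^0(0)=(0,1)$, and
\begin{equation}\label{Phi0}
 \Phi^0(u)=u^d\adj N_0(1/u)\,\Phi^0(q^\delta u).
\end{equation}
\end{lem}

\begin{proof}
The vector $\check\Phi=\diag(u,1)\Phi^\flat=\diag(z^2,z)\Pi\Phi$ satisfies
\[
 \check\Phi(w)=\check M_0\dotsm\check M_{d-1}\check\Phi(qw),\qquad
 \check M_j=\begin{pmatrix}0&z^2\alpha_j(w)\\-1&1+z^2-z\beta_j(w)\end{pmatrix}.
\]
Iterate until $q^nw$ reaches a fixed annulus, where $\check\Phi=(0,1)+O(z)$. The factors at step $n$ differ by
$O(|q|^{n\delta})$, uniformly, from the matrix $\big(\begin{smallmatrix}0&0\\-1&1\end{smallmatrix}\big)$, which is
idempotent and fixes $(0,1)$. For fixed $n$, the terms $z^2\alpha_j$ and $z\beta_j$ approach
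$\alpha_j^*q^{2n\delta}u^2$ and $\beta_j^*q^{n\delta}u$. By dominated convergence, $\check\Phi$ approaches an entire
function of $u$. Its value at $0$ is $(0,1)$, and its first coordinate is $O(u^2)$.
\end{proof}

Define $D_i(w,z)=\langle\Phi(w,z),\Psi_i(w,x)\rangle$ and
\[
 \vartheta_i(w,z)=w^{j_i}\det\big(\Phi^0(u),\widetilde\Psi_i(0,1/u)\big).
\]
The $\vartheta_i$ are holomorphic on $(\CC^*)^2$. Both $D_i$ and $\vartheta_i$ satisfy $\sigma u^dD(qw)=D(w)$. Since
$zD_i=w^{j_i}\det(\Phi^\flat,\widetilde\Psi_i)$, we have in the scaling limit
\begin{equation}\label{Dlim}
 w^{-j_i}(zD_i-\vartheta_i)\to0 .
\end{equation}
Moreover
\begin{equation}\label{cov}
 \vartheta_i(tw,z)=t^{j_i}\vartheta_i(w,t^\delta z)\qquad(t\in\CC^*).
\end{equation}
Let $\cP_z$ be the space of functions of $w$ spanned by the $\vartheta_i(\cdot,z)$.

\begin{lem}\label{indep}
For every $z$ we have $\dim\cP_z=\iota$. If $\iota=2$, then $\vartheta_1$ and $\vartheta_2$ have no common zero.
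\end{lem}

\begin{proof}
A linear relation would give a nonzero combination $Y(w)$ of the vectors $w^{j_i}\widetilde\Psi_i(0,1/u)$ with
$\Phi^0(u)=g(w)Y(w)$, for some meromorphic $g$ on $\CC^*$. We have $\sigma Y(qw)=N_0(1/u)Y(w)$, so \eqref{Phi0}
gives $\sigma g(w)=\det N_*\,u^dg(qw)$. Either $g=0$, or by Lemma~\ref{theta}(i) the zeros of $g$ accumulate at
$0$. As $Y$ is holomorphic on $\CC^*$, both contradict $\Phi^0(0)\neq0$.

If $\iota=2$, then $\det N_*\neq0$. So the two vectors $\widetilde\Psi_i(0,X)$ are independent for every $X$, and
$\Phi^0$ never vanishes.
\end{proof}

\subsection{The approximation is exact}

So far in this section we have not used $B$. Assume now the hypotheses of Proposition~\ref{key}.

\begin{lem}\label{exact}
We have $D_i(w,z)=\sum_{i'}V_{ii'}(z)\vartheta_{i'}(w,z)$, where $V$ is a meromorphic matrix whose poles are simple
and lie among the poles of $\Phi$ in $z$. Moreover $z^\iota\det V(z)\to1$ as $z\to0$.
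\end{lem}

\begin{proof}
Fix a generic $z$, and let $\cP'_z$ be the span of the $D_i(\cdot,z)$. The vectors $B\Psi_i$ form a basis of the
Laurent series solutions at $x(Qz)$, and $\det B$ does not depend on $w$. So \eqref{BPhi} gives
$\cP'_z=w^{rd}\cP'_{Qz}$. Put $z_n=Q^nz$ and $w_n=q^{-nr/\delta}w$, so that $z_nw_n^\delta=u$. By the functional
equation of $D_i$, the function $w\mapsto D_i(w_n,z_n)$ is a constant multiple of $w^{nrd}D_i(w,z_n)$. It therefore
belongs to $\cP'_z$. By \eqref{Dlim}, after rescaling, it tends to $\vartheta_i(w,z)$ for $w\notin\Sigma$. The space
$\cP'_z$ has dimension at most $\iota$,so it equals $\cP_z$. This gives $V$, and the statement on its poles follows from Lemma~\ref{indep}.

Now let $z\to0$ and put $w=z^{-1/\delta}w'$. Along a subsequence, \eqref{Dlim} applies to all $w'$ outside finitely
many spirals. With \eqref{cov}, it shows that the matrix with entries $z^{1+(j_i-j_{i'})/\delta}V_{ii'}(z)$ tends to
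the identity.
\end{proof}

When $\iota=1$ we write $\vartheta_1=\vartheta(u)$. This function has $d$ zeros modulo $q^{\delta\ZZ}$.

\begin{lem}\label{curve}
Let $\iota=1$, and let $u_0$ be a sufficiently small zero of $\vartheta$. On the curve $z=w^\delta/u_0$ we have
\[
 V(z)\,\vartheta(zw^\delta)=\Pi(w)E(w),
\]
where $E\neq0$ is meromorphic at $w=\infty$.
\end{lem}

\begin{proof}
On the curve $D_1(w,1/z)=0$. So $\Psi_1=\gamma\,\Phi(w,1/z)$ for a scalar $\gamma$, and $D_1(w,z)=\gamma\,(z-1/z)$.
Comparing second coordinates, which we indicate by a superscript, we find
\[
 \gamma=\Pi(w)\,\frac{\widetilde\Psi_1^{(2)}(1/w,x/w^\delta)}{zw^\delta\,\Phi^{\flat(2)}(w,1/z)} .
\]
As $w\to\infty$ along any spiral outside $\Sigma$, the function $\Phi^{\flat(2)}$ tends to $\Phi^{0(2)}(u_0)$, which is
nonzero for small $u_0$. The numerator is holomorphic at $w=\infty$. It is not identically zero, because $\Psi_1$ does
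not vanish for large $w$: this is clear near $(s,X)=(0,0)$, and $N(s,X)$ is invertible for small $s\neq0$. Thus
$E=D_1/\Pi$ is asymptotic to a fixed monomial along all but finitely many spirals.

On the other hand, $B\Psi_1(w,x(z))$ is $\Psi_1(w,x(Qz))$ times a rational function of $z$. So $V(Qz)/V(z)$ is
rational, and hence so is $E(q^{r/\delta}w)/E(w)$. We conclude by Lemma~\ref{theta}(ii).
\end{proof}

\subsection{The symmetry attached to a pole}

For large $z\notin\cR$, let $T_z:\cP_{1/z}\to\cP_z$ be the linear map sending $D_i(\cdot,1/z)$ to $D_i(\cdot,z)$. It is
well defined because $V(1/z)$ is invertible. As $\Psi_i$ only depends on $z$ through $x$, Lemma~\ref{jost}(iii) shows that
\begin{equation}\label{resT}
 \res_\zeta T_z\ \text{ is the multiplication by }\kappa_\zeta w^{k(\zeta)}.
\end{equation}
Fix a large $\zeta_0\in\cZ$, and write $h=\zeta_0^2$ and $k=k(\zeta_0)>0$. By \eqref{resT},
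$\cP_{\zeta_0}=w^k\cP_{1/\zeta_0}$. By \eqref{cov}, it follows that $\cP_{hz}=w^k\cP_z$ for \emph{all} $z$. So we can write
\[
 \vartheta_i(w,hz)=w^k\sum_{i'}U_{ii'}(z)\vartheta_{i'}(w,z),
\]
and \eqref{cov} shows that $\det U$ is a monomial of degree $\iota k/\delta$.

\begin{lem}\label{Xi}
There is a nonzero $\Xi\in K$ with $\deg\Xi\neq0$ such that $w^{-k}T_{hz}w^{-k}=\Xi(z)T_z$.
\end{lem}

\begin{proof}
Let $\iota=1$. Then $T_z$ sends $\vartheta_1(\cdot,1/z)$ to $\frac{V(z)}{V(1/z)}\vartheta_1(\cdot,z)$, so the identity holds
with
\[
 \Xi(z)=U(z)U(1/hz)\,\frac{V(1/z)}{V(1/hz)}\,\frac{V(hz)}{V(z)} .
\]
All factors but the last one have a product which belongs to $K$ and has degree $0$. The zeros of $\vartheta$ are invariant
under $h$. Apply Lemma~\ref{curve} to $u_0$ and $u_0/h$, with the same $w$, and divide: this gives $V(hz)/V(z)\in K$. Next,
replace $w$ with $qw$ in Lemma~\ref{curve}. We find that $V(q^\delta z)/V(z)$ belongs to $K$ and has degree
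$4d-\delta^{-1}\deg\alpha\geq2d$. Since $h^{d\delta}=(q^\delta)^{-k}$, the degree of $V(hz)/V(z)$ is not zero.

Let $\iota=2$. For a linear map $T:\cP_{1/z}\to\cP_z$, put $[T]=(T\vartheta_1)\vartheta_2-(T\vartheta_2)\vartheta_1$, where the
$\vartheta_i$ are taken at $1/z$. If $[T]=0$, then by Lemma~\ref{indep} the map $T$ is the multiplication by a holomorphic
function $g$ on $\CC^*$, with $g(qw)=z^{-2d}g(w)$. For $z\notin\cR$ this forces $g=0$. So $[T]$ determines $T$.

The Wronskian $\Delta(w)=\langle\Psi_1,\Psi_2\rangle$ does not depend on $x$, since neither its functional equation nor the
leading term of $\det(\Psi_1,\Psi_2)$ does. The Pl\"ucker relation gives
\[
 D_1(w,z)D_2(w,1/z)-D_2(w,z)D_1(w,1/z)=(z-1/z)\Delta(w),
\]
that is, $[T_z]=(z-1/z)\Delta(w)/\det V(1/z)$. Also $[w^{-k}T_{hz}w^{-k}]=\det U(1/hz)\,[T_{hz}]$. The identity follows, with
\[
 \Xi(z)=\det U(1/hz)\,\frac{(hz-1/hz)\det V(1/z)}{(z-1/z)\det V(1/hz)} .
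\]
This function belongs to $K$ and has degree $-2k/\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} when $\delta>0$]
Take residues in Lemma~\ref{Xi}. Since $k(h\zeta)=k(\zeta)+2k$, we get $\kappa_{h\zeta}=\Xi(\zeta)\kappa_\zeta$ for all large
$\zeta\in\cR$. By \eqref{kappa}, the set $\cZ$ is invariant under $h$, and $g_{h\zeta}/g_\zeta\sim C\zeta^i$ as $\zeta\to\infty$
in $\cZ$, where $C\neq0$ and $i=\deg\Xi\neq0$. But $g_{h\zeta}/g_\zeta$ is multiplied by exactly $h^e$ under
$\zeta\mapsto Q\zeta$. Hence $Q^i=h^e$, and $g_{h\zeta}=C\zeta^ig_\zeta$ for all $\zeta\in\cZ$. In particular $e\neq0$, so $e>0$.

The function $F(hz)-Cz^iF(z)$ is now holomorphic on $\CC^*$, and it is multiplied by $ch^ez^e$ under $z\mapsto Qz$. By
Lemma~\ref{theta}(i) it is zero.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Fractions with no Touchard-Riordan formula}

\begin{proof}[Proof of Corollary~\ref{corA}]
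Take $a_n=\lambda_n$ and $b_n=0$. If $L$ is even, then $\delta=L/2\geq2$ and the zeros of $\Pi$ are positive. If $L$ is odd, then
after the substitution $w\mapsto w^2$ we have $\delta=L\geq3$ and the zeros of $\Pi$ are real. As $d$ is odd, $N_*$ is invertible
and antidiagonal. So the fraction is tame, and the eigenvalues of $N_*$ are $\pm\sigma$, which implies $\iota=1$.

We first check that $f$ is not rational. Otherwise $\kappa_\zeta=0$ for large $\zeta$, and by Lemma~\ref{jost}(iv), $\Phi$ would be
rational in $z$ of bounded degree. Then its limit $\Phi^0$ would be rational, and $\vartheta$ would be meromorphic at $u=\infty$. But
the zeros of $\vartheta$ accumulate there.

Suppose that $T_\lambda$ is $q$-holonomic. Then so is $m$, and Lemma~\ref{curve} applies. Its left-hand side is a function of
$w^\delta$. So the large zeros of $\Pi$ are invariant under the $\delta$th roots of unity, which is false in both cases. For the last
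statement, note that a $q$-holonomic series is $q^2$-holonomic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
We have $H(z)=\sum c_jz^j+PzH(Pz)$. Iterating, we see that near infinity $H$ has at least four poles modulo $P^\ZZ$. Suppose that
$T_\lambda(z)=R_1(z)H(cz)+R_2(z)$ is tame and quasi-rational. Then $m(z)=zT_\lambda(z^2)$ is $q$-holonomic and not rational, and (c)
holds. Choose $Q=P^n$ such that $Q^\ell=p^{n'}$ for some $n'\geq1$, and let $A(z)=\omega(Qz)/\omega(z)$.

Since $m$ is not rational, $A$ is the only rational function for which $m(Qz)-A(z)m(z)$ is rational. The equation of $H$ then gives
$\deg A=-4n$. Also, near infinity, $m$ has at least $16n$ poles modulo $Q^\ZZ$. So the ratio of the number of poles to $-\deg A$ is at
least $4$.

Now let $s$ be the number of nonzero $t_i$. By \eqref{omegaAW}, we have $\deg A=-(4-s)\ell n'$, so $s\leq3$. Near infinity, $m$ has at most
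$s\ell n'$ poles modulo $Q^\ZZ$. So the same ratio is at most $s/(4-s)\leq3$, a contradiction.
\end{proof}

\part*{Final remarks and open problems}

\begin{remark}\label{remsieve}
Sieving cannot be omitted from Theorem~\ref{main}. Let $t$ be generic and small, and put $\rho_n=(t-1)q^n/(1-tq^{2n})$. For the weight
\[
 W_0(u)=\frac{(qu^2,qu^{-2};q^2)_\infty}{(tqu^2,tqu^{-2};q^2)_\infty},
\]
the Askey-Wilson recurrence has $b_n=0$ and $a_n=(1-\rho_{n-1})(1+\rho_n)$. By the standard relations between orthogonal polynomials on the
circle and on an interval \cite{simon}, for $d\geq2$ the weight $W_0(u^d)$ gives the T-fraction with
\[
 \lambda_{dn}=1+\rho_n,\qquad\lambda_{dn+1}=1-\rho_n,\qquad\lambda_i=1\ \text{ otherwise}.
\]
It is tame and $q$-holonomic. The function $m$ has $2d$ poles on each of infinitely many circles, so $\ell\geq d/2$ in (c).
\end{remark}

\begin{remark}
Theorem~\ref{main} is an equivalence within the class of tame quasi-rational fractions. It does not claim that every rational modification
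in (c) belongs to this class.
\end{remark}

\begin{prob}
Is tameness needed for the implication from (a) to (c)? We have not been able to remove it. It is used only in
Section~\ref{secunbounded}, where it ensures that the single scale $z\sim w^{-\delta}$ governs the recurrence at infinity. A counterexample
would be a T-fraction of period at least three, or a J-fraction of period at least two, with unbounded entries of unequal degrees.
\end{prob}

\begin{prob}
Suppose only that the $\lambda_n$ are polynomials in $q$ tending $q$-adically to $1$, with no assumption on how they depend on $n$. If
$T_\lambda$ satisfies an equation of first order as in (b), must it be quasi-rational?
\end{prob}

\renewcommand*{\refname}{}

\part*{References}

\vspace{-7mm}

\end{document}
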